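\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gt}{\widetilde{G}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem*{maintheorem*}{Main Theorem}
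\newtheorem*{maincorollary*}{Main Corollary}

\title{Finite subgroups of the real plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the conjugacy problem for all finite subgroups of the real plane Cremona group.
Actions on conic bundles are classified by a fixed curve and a distribution of signs along finitely many circles, and we determine which data occur.
Actions on surfaces of degree at least five come, with five exceptions, from isometries of the projective plane, the sphere and the flat torus, and we find all birational conjugacies between them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{From involutions to finite groups}
Involutions in $\Bir(\p^2_\C)$ were classified by Bayle and Beauville \cite{BB}, and finite cyclic subgroups by Blanc \cite{Blanc}. Dolgachev and Iskovskikh \cite{DI} described the minimal actions of all finite groups. Deciding which of these actions are conjugate is a separate problem. It was recently solved for del Pezzo surfaces in \cite{PSY,ST,CTZ1,CTZ2}; non-linear actions on conic bundles are left aside in \cite{CTZ2}.

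Less is known over $\R$. Yasinsky classified the subgroups of odd order in $\Bir(\p^2_\R)$ \cite{YOdd}, and Robayo the birational diffeomorphisms of prime order of the sphere \cite{Robayo}. Groups acting on real del Pezzo surfaces are studied in \cite{YdP,Boitrel}. Cheltsov, Mangolte, Yasinsky and Zimmermann \cite{CMYZ} divided real birational involutions into twelve classes, and found continuous families of non-conjugate involutions with the same fixed curve. In several of their classes the conjugacy problem was left open.

In this paper we treat all finite subgroups of $\Bir(\p^2_\R)$.

\subsection{Regularisation}
A \emph{$G$-surface} is a smooth projective $\R$-rational surface $S$ with a faithful action of a finite group $G$. Its \emph{degree} is $K_S^2$. Conjugacy classes of finite subgroups of $\Bir(\p^2_\R)$ correspond to birational classes of pairs $(S,G)$. Here a map of pairs is required to be equivariant for some isomorphism of the groups.

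By the equivariant Minimal Model Program, it suffices to consider $G$-minimal del Pezzo surfaces, for which $\Pic(S)^G\simeq\Z$, and $G$-minimal conic bundles, for which $\Pic(S)^G\simeq\Z^2$. We write $\sigma$ for complex conjugation. The group $\Gamma=G\times\langle\sigma\rangle$ acts on $S(\C)$.

\subsection{Fixed curves and signatures}\label{ss:signature}
Let $\pi\colon S\to B\simeq\p^1_\R$ be a $G$-equivariant conic bundle, and let $N$ be the kernel of the action of $G$ on $B$. Both $N$ and $G/N$ embed in $\PGL_2(\R)$, so they are cyclic or dihedral. The \emph{fixed curve} $F\to B$ is the normalisation of the union of all horizontal curves that are pointwise fixed by some non-trivial element of $N$. Rational components are included.

A \emph{mirror} is a circle in the sphere $B(\C)$ that is pointwise fixed by some $g\sigma\in\Gamma$. For instance, $B(\R)$ is a mirror. The stabiliser $\Gamma_t$ of a general mirror point $t$ contains $N$ with index two, and acts on the fibre $S_t\simeq\p^1(\C)$. The \emph{signature} of $\pi$ assigns to $t$ the isomorphism class of this action, together with the embedding $F_t\subset S_t$. Thus an equivariant isomorphism of bases and fixed curves \emph{preserves the signature} if, over each general mirror point $t$, it extends to a $\Gamma_t$-equivariant isomorphism of the fibres.

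For a given fixed curve, the signature amounts to at most one sign at each point.
\begin{itemize}
\item If $N=1$, it says whether $\Gamma_t$ has fixed points in $S_t$.
\item If $N\neq1$ is cyclic, then $F_t$ consists of two points, at which $N$ acts by inverse characters. We call $t$ \emph{inert} if $\Gamma_t$ exchanges the two points. Once the characters are given, the signature has two possible values at an inert point and one elsewhere.
\item If $N$ is not cyclic, then an isomorphism of fibres is determined by its restriction to $F_t$. So equivariance is automatic, and there is no sign.
\end{itemize}
We call the $G$-cover $F\to B$, with its signature, the \emph{datum} of $\pi$.

\subsection{Groups of isometries}\label{ss:isometries}
A \emph{linear} group is a finite subgroup of $\Or(2)$ acting on the plane. A \emph{spherical} group is a finite subgroup of $\Or(3)$ acting on the sphere $x^2+y^2+z^2=1$. We use the Schoenflies notation $\mathrm C_m$, $\mathrm C_{mv}$, $\mathrm C_{mh}$, $\mathrm D_m$, $\mathrm D_{mh}$ for spherical groups.

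A \emph{flat} group is a finite group $G$ of affine transformations of $\T=\R^2/\Z^2$, in other words the quotient of a wallpaper group by a normal lattice. It acts birationally on the product of two circles. We write $A\subset G$ for the subgroup of translations, and $W=G/A\subset\GL_2(\Z)$. A flat group is
\begin{itemize}
\item \emph{hexagonal} if $3$ divides $|W|$;
\item \emph{rectangular} if $W$ is diagonal in some basis of $\Z^2$;
\item \emph{thin} if, for some such basis, $G$ acts faithfully on one factor of $\T$.
\end{itemize}

Spherical or flat groups are \emph{similar} if they are conjugate in $\Or(3)$ or in the affine group of $\T$, respectively. Their fixed points are always understood to be real. Similar groups are conjugate in $\Bir(\p^2_\R)$. We will see that there are five further kinds of conjugacy.
\begin{itemize}
\item[(R1)] Isomorphic linear groups are conjugate. The following are conjugate to linear groups:
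\begin{itemize}
\item spherical groups and non-hexagonal flat groups with a fixed point;
\item hexagonal groups with three fixed points;
\item rectangular groups that are cyclic or dihedral, and in which every involution has a fixed point.
\end{itemize}
\item[(R2)] Two isomorphic thin groups with the same number of fixed-point-free involutions are conjugate.
\item[(R3)] Let $m$ be odd, let $A_m$ be generated by the translation $(\frac1m,-\frac1m)$, and let $s(x,y)=(y,x)$. The flat groups $\langle A_m,-s\rangle$, $\langle A_m,s\rangle$, $\langle A_m,s,-s\rangle$ are conjugate to $\mathrm C_{mh}$, $\mathrm D_m$, $\mathrm D_{mh}$, respectively.
\item[(R4)] A hexagonal group with exactly one fixed point is conjugate to the group among $\mathrm C_{3h}$, $\mathrm D_3$, $\mathrm D_{3h}$ that is isomorphic to it.
\item[(R5)] The two similarity classes of hexagonal groups isomorphic to $\Sym_3\times\Z/3$ are conjugate.
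\end{itemize}

\subsection{Classification}

\begin{maintheorem*}
Every finite subgroup $G\subset\Bir(\p^2_\R)$ is conjugate to a member of exactly one of the following families. Conjugacy inside each family is as stated.
\begin{itemize}
\item[($\mathfrak D_d$)] $G$-minimal del Pezzo surfaces of degree $d\in\{1,2,3,4\}$. Two groups are conjugate if and only if the pairs $(S,G)$ are isomorphic.

\item[($\mathfrak C_d$)] $G$-minimal conic bundles of degree $d\leqslant2$. Two groups are conjugate if and only if their data are isomorphic.

\item[($\mathfrak C_4$)] $G$-minimal conic bundles of degree $4$. Call two data \emph{adjacent} if they come from the two $G$-minimal conic bundles on one quartic del Pezzo surface. Each conjugacy class gives at most three data up to isomorphism. Two groups are conjugate if and only if their data are joined by at most two adjacencies.

\item[($\mathfrak P$)] The subgroups $\Alt_4$, $\Sym_4$, $\Alt_5$ of $\SO(3)$, acting on $\p^2_\R$. They give three classes.

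\item[($\mathfrak E$)] The groups $\Alt_5$, $\Sym_5$ on the split quintic del Pezzo surface, and the groups $\Alt_4\times\Z/2$, $\Sym_4$, $\Sym_4\times\Z/2$ acting minimally on the split sextic del Pezzo surface. They give five classes.

\item[($\mathfrak I$)] Linear, spherical and flat groups. Conjugacy is the equivalence relation generated by similarity and (R1)--(R5).
\end{itemize}
\end{maintheorem*}

The data that occur are described in Theorem~\ref{thm:existence}. For $|G|=2$, the families $\mathfrak C_4$ and $\mathfrak D_4$ contain the classes in which conjugacy was left undecided in \cite{CMYZ}. We do not tabulate the equations of the pairs in $\mathfrak D_d$; for this biregular question see \cite{YdP,Boitrel}.

\begin{maincorollary*}
Let $G$ and $G'$ be spherical or flat groups. Suppose that $G$ is not cyclic, not dihedral, and not isomorphic to $\Sym_3\times\Z/3$. Then $G$ and $G'$ are conjugate in $\Bir(\p^2_\R)$ if and only if they are conjugate by a homeomorphism of the real loci.

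On the other hand, every dihedral group has families of pairwise non-conjugate embeddings in $\Bir(\p^2_\R)$, with arbitrarily many real parameters, all of which are conjugate in $\Bir(\p^2_\C)$.
\end{maincorollary*}

Some ingredients are known. The assertion on $\mathfrak D_d$ is the Segre--Manin theorem for $d\leqslant3$, and is due to Shramov and Trepalin \cite{ST} for $d=4$. Galois cohomology was applied to conic bundles in this context in \cite{Blanc}, and Witt's theory in \cite{Robayo,CMYZ}. The links behind (R4) and (R5) were studied over $\C$ by Iskovskikh \cite{Isk08} and Yasinsky \cite{YRigid}, and Section~\ref{sec:isometries} is a real counterpart of \cite{CTZ2}. Our contribution is the classification of real conic bundles with an arbitrary finite group, the treatment of $\mathfrak C_4$, and the complete list of real conjugacies in degree at least five.

\section{Equivariant Minimal Model Program}

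We use the Sarkisov program for the group $\Gamma$, as in \cite[Section 2]{CMYZ}. A link from a $G$-minimal del Pezzo surface of degree $d$ starts by blowing up a $\Gamma$-orbit of some length $r$ in general position. We say that it has \emph{type $(d,r)$}.

\begin{theorem}[{\cite{Isk80,Isk96}, \cite[Section 7]{DI}}]\label{thm:links}
A $G$-birational map between $G$-minimal del Pezzo surfaces or conic bundles is a composition of isomorphisms and of the following links and their inverses.
\begin{enumerate}
\item Elementary transformations of conic bundles. They preserve the degree, and are isomorphisms near the singular fibres.
\item Exchanges of the two conic bundles on a del Pezzo surface of degree $1$, $2$, $4$ or $8$.
\item Blow-ups of types $(9,1)$, $(8,2)$, $(9,4)$, $(4,1)$, giving conic bundles of degrees $8$, $6$, $5$, $3$.
\item Links between del Pezzo surfaces of different degrees. The mutually inverse types are
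$$(9,2)\leftrightarrow(8,1),\quad(9,5)\leftrightarrow(5,1),\quad(8,3)\leftrightarrow(6,1),\quad(8,5)\leftrightarrow(5,2).$$
\item Links between del Pezzo surfaces of the same degree. They have types $(9,3)$, $(9,6)$, $(8,4)$, $(6,2)$, $(6,3)$, or $(d,r)$ with $d-r\in\{1,2\}$.
\end{enumerate}
Fibrewise maps are composed of elementary transformations and isomorphisms. Every $G$-minimal conic bundle of degree $3$, $5$ or $6$ arises as in (3), and degree $7$ does not occur.
\end{theorem}

\begin{lemma}\label{lem:harmless}
Links of type $(8,4)$ and links with $d-r\in\{1,2\}$ join isomorphic $G$-surfaces. Exchanges in degrees $1$ and $2$ join isomorphic $G$-conic bundles.
\end{lemma}

\begin{proof}
The two extremal contractions of the middle surface are exchanged by an automorphism that commutes with $\Gamma$. In degrees $1$ and $2$ it is the Bertini or Geiser involution. For type $(8,4)$, let $C_1,C_2$ be the pull-backs of the rulings. Take the unique automorphism that sends $C_i$ to $-K-C_i$ for $i=1,2$ and preserves the other six conic classes; see \cite{YRigid,CTZ2}.
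\end{proof}

By Comessatti's theorem, a smooth projective geometrically rational real surface is $\R$-rational if and only if its real locus is non-empty and connected \cite[VI.6.5]{Silhol}. If $g\in G$ is an involution, then $g\sigma$ is another real structure on $S$. The Lang--Nishimura lemma therefore gives the following.

\begin{lemma}\label{lem:twisted}
For an involution $g\in G$, the existence of a fixed point of $g\sigma$ in $S(\C)$ is a $G$-birational invariant.
\end{lemma}

\begin{theorem}[{Witt \cite{Witt}}]\label{thm:Witt}
Let $E$ be the function field of a real curve. A class in $\Br(E)$ that vanishes at all but finitely many real points is zero. Evaluation identifies $\Br(\R(u))$ with the group of finite unions of arcs in $\p^1(\R)$, taken modulo finite sets, under symmetric difference.
\end{theorem}

\section{Conic bundles}

In this section surfaces are only assumed to be geometrically rational. Fix an action of $G$ on $B=\p^1_\R$ with cyclic or dihedral kernel $N$. Put $L=\R(B)$ and $K=L^G$. Let $\Kb$ be an algebraic closure of $L$, and set
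$$
\Gt=G\times_{G/N}\Gal(\Kb/K).
$$
This is an extension of $\Gal(\Kb/K)$ by $N$, and also an extension of $G$ by $\Gal(\Kb/L)$. By descent, $G$-conic bundles over $B$, up to $G$-birational maps over $B$, correspond to continuous semilinear actions of $\Gt$ on $\p^1_{\Kb}$ that are faithful on $N$. General real points of the curve $B/G$ correspond to $G$-orbits of general mirror points.

\subsection{Birational classification}

\begin{theorem}\label{thm:hasse}
Let $S$ and $S'$ be $G$-conic bundles over $B$, with fixed curves $F$ and $F'$. A $G$-isomorphism $\alpha\colon F\to F'$ over $B$ is induced by a $G$-birational map $S\dashrightarrow S'$ over $B$ if and only if it preserves the signature.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, let $C$ and $C'$ be the generic fibres. Let $P$ be the $L$-scheme of isomorphisms $C\to C'$ that commute with $N$ and induce $\alpha$. It is non-empty, because it has points over infinitely many points of $B$. The group $G/N$ acts semilinearly on $P$, so $P$ descends to a $K$-scheme $P_0$. We need a $K$-point of $P_0$.

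The scheme $P_0$ is a torsor under the descent $Z$ of the group of automorphisms of $C$ that commute with $N$ and fix $F$ pointwise. Let $u$ be a general real point of $B/G$, and let $t$ be a mirror point above it. The real points of the fibre of $P_0$ at $u$ are the $\Gamma_t$-equivariant isomorphisms $S_t\to S'_t$ that extend $\alpha$. So the torsor is trivial at all general real points. There are three cases.

If $N$ is not cyclic, then $F$ has degree at least three over $B$. Hence $Z=1$, and we are done.

If $N=1$, then $P_0$ is the scheme of isomorphisms between the conics $C/G$ and $C'/G$ over $K$. Their Brauer classes agree at general real points, so they are isomorphic by Theorem~\ref{thm:Witt}.

If $N\neq1$ is cyclic, let $E$ be the quadratic \'etale $K$-algebra $\R(F)^G$. Taking derivatives at the two points of $F(\Kb)$ identifies $Z$ with the torus of elements of norm one in $E$. Therefore
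\begin{equation}\label{eq:H1}
H^1(K,Z)=K^*/\mathrm{Nm}(E^*)=\ker\big(\Br K\to\Br E\big),
\end{equation}
compatibly with specialisation. Theorem~\ref{thm:Witt} applies again.
\end{proof}

\subsection{Existence}
Let $N\neq1$ be cyclic. A \emph{weighted cover} consists of a real $G$-equivariant double cover $F\to B$, possibly reducible, on which $N$ acts trivially, together with faithful characters $\chi_p\colon N\to\C^*$ for $p\in F(\C)$. We require that $p\mapsto\chi_p$ is locally constant and $\Gamma$-equivariant, and that it takes inverse values at the two points of a general fibre. The fixed curve of a conic bundle is weighted by the action of $N$ on the tangent lines to the fibres.

\begin{theorem}\label{thm:existence}
The $G$-conic bundles over $B$ are the following.
\begin{enumerate}
\item If $N=1$, they are the pull-backs of the bundles $x^2+y^2=f(u)$ over $B/G$. They are classified by the finite union of arcs $\{f>0\}\subset(B/G)(\R)$, which is arbitrary.
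\item Let $N\neq1$ be cyclic. A weighted cover $F$ occurs if and only if $\Gamma_t\setminus N$ consists of involutions for each general mirror point $t$ that is not inert. In that case the bundles with fixed curve $F$, up to maps that induce the identity on $F$, form a torsor under the group of finite unions of inert arcs in $(B/G)(\R)$. This group acts by switching the signature along the arcs.
\item Let $N$ be non-cyclic, and choose a subgroup $N_0\subset\SO(3)$ isomorphic to $N$. Let $M$ be its normaliser, which is $\Sym_4$ if $|N|=4$ and is dihedral of order $2|N|$ otherwise. The bundles are classified by the $M$-conjugacy classes of continuous homomorphisms $\Gt\to M$ that map $N$ isomorphically onto $N_0$.
\end{enumerate}
In all cases, $S$ is $\R$-rational if and only if $\{t\in B(\R):S_t(\R)\neq\varnothing\}$ is non-empty and connected.
\end{theorem}

\begin{proof}
Assertion (1) follows from descent to $K$ and Theorem~\ref{thm:Witt}.

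For (2), let $E$ and $Z$ be as above. Thus $Z(\Kb)$ consists of the pairs $(z_p)_{p\in F(\Kb)}$ with product $1$. The weights give a $\Gt$-equivariant embedding $\chi\colon N\to Z(\Kb)$. In a conic with fixed curve $F$, the complement of $F$ is a $Z$-torsor on which $N$ acts through $\chi$. Conversely, any such torsor compactifies to a conic with fixed curve $F$. So we need a cocycle $\Gt\to Z(\Kb)$ that extends $\chi$. Consider the exact sequence
$$
0\to H^1(K,Z)\to H^1(\Gt,Z(\Kb))\to\Hom(N,Z(\Kb))^{\Gal(\Kb/K)}\to H^2(K,Z).
$$
The obstruction in $H^2(K,Z)$ is, up to sign, the image under $\chi$ of the class of the extension $\Gt$. By Hilbert's Theorem 90, $H^2(K,Z)$ embeds in $\Br(E)$.

A general real point of $F/G$ is the image of a point $p$ above a non-inert mirror point $t$. The obstruction specialises there to the class of $\chi_p(\gamma^2)$ in $\R^*/\R_{>0}=\Br(\R)$, where $\gamma\in\Gamma_t\setminus N$. The number $\chi_p(\gamma^2)$ is a real root of unity, and $\chi_p$ is faithful. So this class vanishes exactly when $\gamma^2=1$. Theorem~\ref{thm:Witt} now gives the existence criterion.

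The extensions of $\chi$ form a torsor under the group \eqref{eq:H1}. By Theorem~\ref{thm:Witt}, this group consists of the unions of arcs over which $F/G$ has no real points. These are the inert arcs.

For (3), realise $\p^1_{\Kb}$ as the conic $x^2+y^2+z^2=0$. After a conjugation, $N$ acts as $N_0$. The cocycle that defines the action of $\Gt$ then takes values in the normaliser of $N_0$ in $\SO_3(\Kb)$. This normaliser is $M$, and the Galois group acts trivially on it. So the cocycle is a homomorphism, defined up to conjugation by $M$.

The last assertion follows from Comessatti's theorem, since the real locus of a conic is empty or connected.
\end{proof}

\begin{example}
Let $G=N=\Z/2$ act on $x^2-f(t)y^2=h(t)z^2$ by $z\mapsto-z$. The fixed curve is $w^2=f(t)$, and the only mirror is $B(\R)$. The inert points are those with $f(t)<0$, and the signature is the sign of $h$ at these points. This explains the moduli of Iskovskikh involutions found in \cite{CMYZ}. Trepalin involutions fall under Theorem~\ref{thm:existence}(1).
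\end{example}

\section{Surfaces of degree three and four}

Let $Y$ be a complex quartic del Pezzo surface, and let $y\in Y$ be a point that lies on no line. Let $\ell$ be the exceptional curve of the blow-up of $y$. The class $-K_Y-2\ell$ defines a conic bundle with five singular fibres. The images in $Y$ of the ten components of these fibres represent the ten conic classes of $Y$.

\begin{lemma}[{cf. \cite{Skorobogatov,ST}}]\label{lem:torelli}
Take two such pointed surfaces $(Y,y)$ and $(Y',y')$, and an isomorphism of the bases that matches the singular fibres. Let $b$ be a compatible bijection of the ten components. Let $\bar b$ be its composition with the exchange of components in all five fibres. Then exactly one of $b$ and $\bar b$, viewed as a bijection of conic classes, is induced by an isomorphism $Y\to Y'$. This isomorphism is unique.
\end{lemma}

\begin{proof}
Taking the tangent hyperplane at $y$ identifies the pencil of quadrics through $Y\subset\p^4$ with the base. The five cones correspond to the singular fibres, and their rulings to the components. By simultaneous diagonalisation, the isomorphism of pencils is induced by an isomorphism $Y\to Y'$. The automorphisms of $Y$ that act trivially on the pencil form a group $(\Z/2)^4$. They realise, exactly once, each exchange of rulings in an even number of cones. Since five is odd, the assertion follows.
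\end{proof}

\begin{proposition}[\cite{ST}]\label{prop:dP4}
Two $G$-birational $G$-minimal quartic del Pezzo surfaces are $G$-isomorphic.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:links} and Lemma~\ref{lem:harmless}, we may assume that their blow-ups at $\Gamma$-fixed points are joined by elementary transformations. These give $\Gamma$-equivariant bijections $b$ and $\bar b$. The isomorphism of Lemma~\ref{lem:torelli} commutes with $\Gamma$ by uniqueness.
\end{proof}

For conic bundles of degree four we apply Lemma~\ref{lem:torelli} after blowing up a \emph{general} point. This produces families of birational maps, so we first show how to remove the parameter. A \emph{$G$-family} of maps $X_1\dashrightarrow X_2$ parametrised by a $G$-surface $S$ is a real $G$-equivariant rational map $S\times X_1\dashrightarrow X_2$ that is birational on $\{x\}\times X_1$ for general $x\in S(\C)$.

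\begin{lemma}\label{lem:family}
Let $\pi_i\colon X_i\to B_i$, $i=1,2$, be $G$-minimal conic bundles on quartic del Pezzo surfaces. Suppose that there is a $G$-family of fibrewise maps $X_1\dashrightarrow X_2$ that is parametrised by $X_1$ and matches the singular fibres. Then $\pi_1$ and $\pi_2$ are fibrewise $G$-birational.
\end{lemma}

\begin{proof}
Only finitely many isomorphisms $B_1\to B_2$ match the four singular fibres. So the induced map of bases does not depend on the parameter, and it is real and equivariant. We identify the bases, and use the notation $N$, $K$, $\Gt$ of the previous section.

The square of an element of $N$ preserves every component of every singular fibre. It therefore acts trivially on $\Pic(X_{1,\C})$, and is trivial. Hence $N$ is $1$, $\Z/2$ or $(\Z/2)^2$.

Write the geometric generic fibres as $\p(V_1)$ and $\p(V_2)$, and put $H=\Hom(V_1,V_2)$. The family gives a $\Gt$-equivariant rational map
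$$
\psi\colon X_1\times_\R\Kb\dashrightarrow\p(H).
$$
The obstruction to lifting the action of $\Gt$ from $\p(H)$ to $H$ lies in $H^2(\Gt,\Kb^*)$. It vanishes if the line bundle $\psi^*\mathcal O(1)$ admits a $\Gt$-linearisation.

The class of this bundle is $\Gamma$-invariant. By minimality, $\Gamma$ exchanges the components of each singular fibre, so invariant classes have even degree on the fibres. They are therefore generated by the canonical class and the class of a fibre. The canonical bundle is linearised. So is the class of a fibre, because the generic point of $B_1$ gives a $\Gt$-invariant point of $B_1\times_\R\Kb$, and hence an invariant fibre. Thus $\Gt$ acts semilinearly on $H$.

We claim that $H^N$ contains an invertible element. If $N=\Z/2$, then in suitable bases its two eigenspaces are the diagonal and the antidiagonal matrices. If $N=(\Z/2)^2$, its faithful projective representations of dimension two are all equivalent. Then $H$ is the sum of four eigenlines with distinct characters, each spanned by an invertible matrix. This proves the claim.

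By Hilbert's Theorem 90, $H^{\Gt}$ is Zariski dense in $H^N$. An invertible element of $H^{\Gt}$ gives the required map.
\end{proof}

\begin{proposition}\label{prop:triality}
The $G$-birational class of a $G$-minimal conic bundle of degree four contains at most three $G$-minimal conic bundles, up to fibrewise $G$-birational maps.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:links}, the only links available are elementary transformations and exchanges on quartic del Pezzo surfaces. If no exchange occurs, we are done. Otherwise every fibrewise class is represented on such a surface $X$.

Let $C$ and $C^\vee=-K_X-C$ be the two invariant conic classes on $X$. Blow up a general point $x$, with exceptional curve $E$. We obtain a smooth cubic surface with three coplanar lines $E$, $C-E$, $C^\vee-E$. It has three conic bundles, of classes
$$
C,\qquad C^\vee,\qquad C^\circ_x=-K_X-2E.
$$
Each has one singular fibre in the plane of the three lines. We mark its other four singular fibres. The first two marked fibrations do not depend on $x$.

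Let $Y_x$ be obtained by contracting $C^\vee-E$. The conic bundle that Lemma~\ref{lem:torelli} attaches to this contraction is $C$. The components $E$ and $C-E$ of its unmarked fibre give the conic classes $C^\vee$ and $C^\circ_x$ on $Y_x$. The singular fibres of these two classes on $Y_x$ are exactly the marked ones.

Now let $\varphi\colon X\dashrightarrow X'$ be a $G$-birational map to another such surface, fibrewise for $C$ and $C'$. It identifies the bases, the eight components of the marked fibres, and the fibres through $x$ and $\varphi(x)$. By Lemma~\ref{lem:torelli} and its proof, there is a unique isomorphism $Y_x\to Y'_{\varphi(x)}$ compatible with these identifications; parity determines its effect on the fifth fibre. By uniqueness, it depends rationally and $\Gamma$-equivariantly on $x$.

This isomorphism maps the pair $\{C^\vee,C^\circ_x\}$ to the corresponding pair of $X'$, in an order that is the same for all general $x$. The map $\varphi$ itself matches $C$ with $C'$. Hence the three marked fibrations of $X'$ are obtained from those of $X$ by $G$-families of fibrewise maps.

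An exchange only reorders the triple. So, composing along any chain of links, we see that every conic bundle in the class is related by a $G$-family to one of the three marked fibrations of $X$. Two bundles related to the same one are related to each other by a $G$-family. We may parametrise this family by either surface, since both are $G$-birational to $X$. By Lemma~\ref{lem:family}, the two bundles are fibrewise $G$-birational.
\end{proof}

\section{Surfaces of degree at least five}\label{sec:isometries}

An $\R$-rational quadric is the sphere or $\p^1_\R\times\p^1_\R$. A finite group of automorphisms lies in a maximal compact subgroup, so it is spherical in the first case and flat in the second. Every finite subgroup of $\GL_2(\Z)$ preserves a square or a hexagonal lattice structure. So all non-hexagonal flat groups act on $\p^1_\R\times\p^1_\R$, and the rectangular ones are those that can be made to preserve both rulings.

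\begin{lemma}\label{lem:similar}
Spherical or flat groups that are conjugate by a homeomorphism are similar.
\end{lemma}

\begin{proof}
The trace of an element of finite order of $\Or(3)$ is a topological invariant of its action on the sphere. So two such spherical groups have the same character. For flat groups, the homeomorphism gives an isomorphism of the wallpaper groups that preserves $\Z^2$. It is induced by an affine map, by Bieberbach's theorem.
\end{proof}

A finite subgroup of $\PGL_3(\R)$ is conjugate into $\SO(3)$, and isomorphic finite subgroups of $\SO(3)$ are conjugate. The cyclic and dihedral ones are the linear groups. The others form the family $\mathfrak P$; they have no $\Gamma$-orbits of length $1$, $2$ or $5$.

\subsection{Conic bundles of degree eight}
Such a bundle is a real Hirzebruch surface $\F_n$. Let $n\geqslant2$. The real sections disjoint from the negative section form an affine space, so one of them is $G$-invariant. Also, $G$ preserves a pair of conjugate points of the base. The elementary transformation at the points of the section above this pair leads to $\F_{n-2}$. Thus $G$ is conjugate to a linear group if $n$ is odd, and to a rectangular group if $n$ is even.

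Let $g$ be an involution in a rectangular group. It has a fixed point in $\T$ if and only if it acts on neither factor as a half-turn. The same condition says that $g\sigma$ has a fixed point. So this property is birationally invariant by Lemma~\ref{lem:twisted}.

\begin{lemma}\label{lem:rect-linear}
A rectangular group is conjugate to a linear group if and only if it is cyclic or dihedral and all its involutions have fixed points.
\end{lemma}

\begin{proof}
Necessity follows from the preceding remark. Conversely, the conditions imply that $A$ is cyclic of odd order $m$.

We may assume that $A$ lies in the first factor of $\T$. If $W\subset\{\pm1\}$, this is achieved by a change of basis. Otherwise $W$ contains a reflection, which acts on $A$ by $\pm1$, so $A$ already lies in a factor.

A Sylow $2$-subgroup of $G$ consists of involutions and the identity. On each factor it acts trivially or through one reflection, so it fixes a point of $\T$. The horizontal section through this point is $G$-invariant, and contains an orbit of length $m$. The elementary transformation at this orbit gives $\F_m$, and $m$ is odd.
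\end{proof}

\begin{lemma}\label{lem:eight}
Relation (R2) holds. Conversely, suppose that two rectangular groups are conjugate by a map that preserves the first projection of $\p^1_\R\times\p^1_\R$. Then they are similar, or they are related by (R2).
\end{lemma}

\begin{proof}
For a thin group, take a faithful factor as the base. If $|G|=2$, choose a factor with a half-turn whenever there is one. Two groups as in (R2) then have conjugate actions on their bases.

The signature says which reflections of the base act on $\T$ with fixed points. These reflections form at most two conjugacy classes. If there are two, they are exchanged by the normaliser of the group in $\Or(2)$. Hence the number of fixed-point-free involutions determines the datum, and Theorem~\ref{thm:hasse} gives (R2).

For the converse, let $N$ be the kernel of the action on the base. If $N=1$, we are in the situation of (R2).

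Suppose that $N$ contains a non-trivial rotation of the second factor. Its fixed curves are the two conjugate sections $y=\pm i$, on both surfaces. The map preserves this pair of sections. So it is given by a rational map from the base to the stabiliser of $\{\pm i\}$ in $\PGL_2$. This stabiliser has compact real locus, so the rational map is regular at all real points. The two groups are therefore conjugate by a diffeomorphism, and Lemma~\ref{lem:similar} applies.

Otherwise $N$ is generated by a reflection $\tau$ of the second factor. Then $G$ acts on this factor through the group generated by $\tau$ and the half-turn. So $G$ is determined by its image in the automorphisms of the base, together with the character that describes its action on the two sections fixed by $\tau$. Both are preserved by the map, and the groups are similar.
\end{proof}

\subsection{Conic bundles of degree six}
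Such a bundle $Y$ is the blow-up of a $G$-minimal quadric $Q$ at a $\Gamma$-orbit $\{p,q\}$. In complex coordinates we have $p=(0,0)$, $q=(\infty,\infty)$ and $\pi=x/y$. The two exceptional curves are sections.

The automorphisms of $Y$ over the base are of two kinds. The elements of the torus $T=\{(x,y)\mapsto(\lambda x,\lambda y)\}$ fix the two sections. The involutions $\tau_c\colon(x,y)\mapsto(c/y,c/x)$ exchange them, and fix the irreducible bisection $xy=c$. There are four real forms.
$$
\begin{array}{c|c|c|c|c|c}
&Q(\R)&\sigma(x,y)&p,q&T(\R)&\text{singular fibres}\\ \hline
\mathrm a&\text{sphere}&(1/\bar y,1/\bar x)&\text{conjugate}&\mathbb S^1&\text{real, conjugate components}\\
\mathrm b&\text{sphere}&(\bar y,\bar x)&\text{real}&\R^*&\text{non-real}\\
\mathrm c&\text{torus}&(1/\bar x,1/\bar y)&\text{conjugate}&\mathbb S^1&\text{non-real}\\
\mathrm d&\text{torus}&(\bar x,\bar y)&\text{real}&\R^*&\text{real, real components}
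\end{array}
$$
In each case, a real automorphism of the base that preserves the singular fibres and $\pi(Y(\R))$ lifts to $Y$. One uses diagonal maps and the exchange of $x$ and $y$.

\begin{lemma}\label{lem:R3}
Relation (R3) holds.
\end{lemma}

\begin{proof}
Let $H\subset\Or(2)$ be dihedral of order $2m$. The groups $\mathrm D_{mh}$ and $\langle A_m,s,-s\rangle$ both have the form $\langle\tau\rangle\times H$, where $\tau$ is the equatorial reflection or $-s$. They act on the forms b and c, with $N=\langle\tau\rangle$ because $m$ is odd.

In both cases the fixed curve is the complexified unit circle, with coordinate $w$ and the standard action of $H$. The base has coordinate $w^2$. The inert points form the $m$ rays $-\zeta\R_{>0}$ with $\zeta^m=1$, and $H$ permutes these rays transitively.

Let $t$ be an inert point fixed by $h\sigma$, where $h\in H$ is a reflection. On the fibre, $\tau$ acts by $z\mapsto-z$, and $h\sigma$ acts by $z\mapsto c/\bar z$ with $c\in\R^*$. The signature is the sign of $c$, which is constant along the ray. It is reversed by the automorphism of $\langle\tau\rangle\times H$ that multiplies all reflections of $H$ by $\tau$. This automorphism does not change the action on the fixed curve. By Theorem~\ref{thm:hasse}, the two groups are fibrewise conjugate.

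The same map sends $\langle A_m,-s\rangle$ to $\mathrm C_{mh}$. It sends $\langle A_m,s\rangle$ to $\mathrm D_m$ or to $\mathrm C_{mv}$. The group $\mathrm C_{mv}$ preserves a real section. The group $\langle A_m,s\rangle$ does not, because it acts minimally on a bundle with singular fibres. So its image is $\mathrm D_m$.
\end{proof}

\begin{lemma}\label{lem:six}
Suppose that two such bundles $Y$ and $Y'$ are fibrewise $G$-birational. Then the groups acting on $Q$ and $Q'$ are similar, or both have a fixed point, or they are related by (R3).
\end{lemma}

\begin{proof}
The singular fibres show that the two real forms are either equal, or are b and c. If they are equal, we identify $Y$ and $Y'$ over the base, ignoring the action.

\emph{Case 1: $T(\R)=\mathbb S^1$ and $N\cap T\neq1$ on one of the surfaces.}
A non-trivial element of $N\cap T$ fixes two conjugate sections. It does so on the other surface as well. So the forms are equal, and the map preserves the pair of sections. As in Lemma~\ref{lem:eight}, the map is a diffeomorphism of $Y(\R)=Q(\R)$. The groups are similar.

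\emph{Case 2: $N\neq1$, and we are not in Case 1.}
Either $N\cap T=\{\pm1\}$, or $N$ is generated by some $\tau_c$. Let $\tau$ be $-1\in T$ or $\tau_c$, respectively. It is central in $G$. The map induces a $G$-isomorphism $\alpha\colon R\to R'$ of the horizontal curves fixed by $\tau$.

Suppose that the forms are equal. We claim that $\alpha$ extends to an isomorphism $(Y,\tau)\to(Y',\tau)$. If $\tau=-1$, use the identity or a real $\tau_c$. Otherwise, note that under $T(\R)$ every real $\tau_{c'}$ is conjugate to $\tau_c$ or, when $T(\R)=\R^*$, to $\tau_{-c}$. In the latter case the two fixed curves are twists of each other by $-1$, and are not isomorphic over the base. So we may assume that $c'=c$. Then $\alpha$ is induced by $\pm1\in T$. This proves the claim.

We now have two actions of $G$ on $Y$ that agree on $R$. If $\tau=\tau_c$, they differ by elements of $\langle\tau\rangle$. If $\tau=-1$, they differ by a cocycle with values in $T(\R)=\langle\tau\rangle\times\R_{>0}$, and its second component is a coboundary. In both cases the two groups are conjugate by an automorphism of $Y$, so they are similar.

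Suppose instead that the forms are b and c. Then $N=\langle\tau_c\rangle$. On the torus, this involution is conjugate to $-s$. Its fixed curve has real points, so on the sphere it is the equatorial reflection. In each case its centraliser among the isometries that preserve $\{p,q\}$ is $\langle\tau\rangle\times\Or(2)$, where $\Or(2)$ acts on $R(\R)$. So both groups have the form $\langle\tau\rangle\times H$ with the same $H\subset\Or(2)$. Since $N=\langle\tau\rangle$, the group $H$ contains no half-turn. This is the first or the third relation in (R3).

\emph{Case 3: $N=1$.}
An automorphism that exchanges the components of a singular fibre has the form $g\colon(x,y)\mapsto(a/y,b/x)$. If $a/b$ has order $k$, then $g^k$ is trivial on the base. It equals $-1\in T$ for even $k$, and some $\tau_c$ for odd $k$. So $G$ contains no such $g$. By minimality, the components are exchanged by an element of $G\sigma$. This excludes the form d.

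In the form a, the group acts faithfully on an interval, so $|G|\leqslant2$. It has a fixed point unless it is generated by the antipodal map. Lemma~\ref{lem:twisted} distinguishes these two possibilities.

In the form b, minimality forces $G$ to contain a half-turn that exchanges the poles. In the form c, it forces $G$ to contain an element with linear part $s$. Since $G$ contains no $g$ as above, it is generated by this element and by diagonal maps. It is dihedral, because it acts faithfully on the base. So $G=\mathrm D_m$ in the form b. In the form c, the translations in $G$ are inverted by $s$, so $G$ is similar to $\langle A_m,s\rangle$. In both cases $N=1$ means that $m$ is odd. So the groups are similar, or are related by (R3).
\end{proof}

\subsection{Sextic del Pezzo surfaces}\label{ss:sextic}
Let $S$ be a $G$-minimal sextic del Pezzo surface. The group $\Gamma$ is transitive on the hexagon of lines, so $G$ contains an element $r$ that acts on it with order three. As $\sigma$ commutes with $r$, it acts on the hexagon trivially or by the central symmetry.

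Accordingly, the complement of the hexagon is a \emph{split} torus with real locus $(\R^*)^2$, or a \emph{compact} torus with real locus $\T$. The compact case gives precisely the hexagonal flat groups. In both cases let $A\subset G$ be the subgroup of translations, and let $W=G/A$. The centre of a link lies in the torus, so its length is divisible by $|A|$. Note that $|A|\neq2$, since $r$ fixes no translation of order two.

The six lines form two triples of disjoint lines. Under a link of type $(6,1)$, the two triples correspond to the two rulings of the quadric.

\emph{The split case with $A\neq1$.} Here $A=\{\pm1\}^2$. We may take $r$ of order three. It has exactly one real fixed point, and the normaliser of $\langle r\rangle$ is a complement to $A$ that fixes this point. So $G=A\rtimes W$, where $W$ is one of the three groups transitive on the lines. These are the three sextic members of $\mathfrak E$. Only links of type $(6,4)$ can start from them.

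\emph{The split case with $A=1$.} The subgroup $\langle r\rangle$ is normal, so $G$ fixes its unique real fixed point. The link of type $(6,1)$ leads to $\p^1_\R\times\p^1_\R$, with an orbit of three points in general position. There $r$ is a translation of order three that is non-trivial on both factors, so we may assume that it generates $A_3$. A Sylow $2$-subgroup normalises $A_3$, exchanges the rulings and fixes one of the three points. We obtain one of the flat groups of (R3) with $m=3$.

\emph{The compact case with $A=1$.} The element $r$ has three fixed points, and the $2$-group $G/\langle r\rangle$ fixes at least one of them. So $G=W$ is one of five groups. A link of type $(6,1)$ leads to the sphere, because $\sigma$ exchanges the two triples. On the sphere, $G$ has an orbit of three points, and an element reverses orientation exactly when it exchanges the triples. This gives the following table, which proves (R4) and the hexagonal part of (R1).
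$$
\begin{array}{c|c|c|c|c|c}
G&\Z/3&\Sym_3&\Sym_3&\Z/6&\Sym_3\times\Z/2\\ \hline
\text{exchanges the triples}&\text{no}&\text{yes}&\text{no}&\text{yes}&\text{yes}\\
\text{number of fixed points}&3&3&1&1&1\\
\text{spherical group}&\mathrm C_3&\mathrm C_{3v}&\mathrm D_3&\mathrm C_{3h}&\mathrm D_{3h}
\end{array}
$$

\begin{lemma}\label{lem:sextic}
Relation (R5) holds. Links of types $(6,2)$ and $(6,3)$ give no conjugacies other than those that follow from (R3), (R5) and the links of type $(6,1)$ described above.
\end{lemma}

\begin{proof}
Consider a link of type $(6,3)$ with exceptional curves $E_1,E_2,E_3$, and let $C_1,C_2,C_3$ be the conic classes on $S$. The link contracts the three curves of classes
\begin{equation}\label{eq:63}
-K_S-C_i-E_1-E_2-E_3.
\end{equation}
The difference of the line classes of the two contractions $S_\C\to\p^2_\C$ is a root orthogonal to these curves. It is also orthogonal to the new conic classes $-K_S-E_1-E_2-E_3-E_j$. So it is the corresponding root of the new surface. Hence the link preserves the $\Gamma$-set of the two triples.

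A link of type $(6,2)$ or $(6,3)$ has $|A|\in\{1,3\}$ at both ends. The value is the same at both ends, since it is determined by the power of $3$ dividing $|G|$.

Let $A=1$. The table and (R3) already identify all surfaces with isomorphic groups, with one exception: the compact surface on which $\Sym_3$ has three fixed points. This surface has no $\Gamma$-orbit of length two, because such an orbit would consist of fixed points of $r$. Among the three $\Sym_3$-surfaces, it is the only one on which both $\sigma$ and the involutions of $G$ exchange the triples. So a link of type $(6,3)$ takes it to itself.

Let $|A|=3$. Then the torus is compact. The normal Sylow subgroup $A\times\langle r\rangle$ has non-trivial stabilisers at exactly nine points of the torus, and a Sylow $2$-subgroup fixes one of these points. So $G=A\rtimes W$, with five choices of $W$. The five groups are pairwise non-isomorphic, except for two copies of $\Sym_3\times\Z/3$. In the first copy $W=\Z/6$, and $A$ is not central. In the second, $W=\Sym_3$ and $A$ is central.

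Take the first copy, and blow up the orbit $A$. Let $\omega$ be a primitive cube root of unity. In either plane model of $S_\C$, this orbit consists of the non-collinear points $[1:1:1]$, $[1:\omega:\omega^2]$, $[1:\omega^2:\omega]$. No two of them are collinear with a coordinate vertex. So the orbit is in general position.

By \eqref{eq:63}, the new surface has an orbit of length three in its torus on which $G$ acts as it does on $\{C_1,C_2,C_3\}$, that is, through $\Z/3$. In the first copy, $G$ acts on every such orbit through $\Sym_3$. So the link ends at the second copy.
\end{proof}

\subsection{Quintic del Pezzo surfaces}\label{ss:quintic}
If $S$ is a $G$-minimal quintic del Pezzo surface, then $\Gamma$ is transitive on its five conic classes. So $G$ contains a $5$-cycle of $\Sym_5$. Since $\sigma$ commutes with it, $S$ is split, that is, $S=\overline M_{0,5}$. The group $G$ has order $5$, $10$, $20$, $60$ or $120$.

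The $5$-cycle has two fixed points, the regular pentagon and the regular pentagram. Both are real. They are fixed by the dihedral group of order $10$, and exchanged by the normaliser of order $20$. Every orbit of length less than five consists of such points. This leaves three cases.
\begin{itemize}
\item If $|G|\leqslant10$, the only links have type $(5,1)$, and they lead to linear groups.
\item If $|G|=20$, there is exactly one link, and it has type $(5,2)$ \cite{Wolter}. It leads to a flat group, because $G$ does not embed in $\Or(3)$.
\item If $G$ is $\Alt_5$ or $\Sym_5$, there are no links. These are the quintic members of $\mathfrak E$.
\end{itemize}

\section{Classification}

\subsection{Proof of Main Theorem: the families}
Regularise $G$ on a $G$-minimal del Pezzo surface or conic bundle. A conic bundle of degree three contracts to a surface in $\mathfrak D_4$. So in degree at most four we obtain the families $\mathfrak D_d$ and $\mathfrak C_d$.

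In degree at least five, every conic bundle is $G$-birational to the plane or to a quadric. Section~\ref{sec:isometries} then places $G$ in $\mathfrak P$, $\mathfrak E$ or $\mathfrak I$.

By Theorem~\ref{thm:links}, no link joins degree at most four to degree at least five. In degree at most four, only the links of type $(4,1)$ and their inverses change the degree, or pass between del Pezzo surfaces and conic bundles. So the families $\mathfrak D_d$ and $\mathfrak C_d$ are disjoint from one another and from the remaining families.

\subsection{Proof of Main Theorem: conjugation}
For $\mathfrak D_d$, the assertion follows from Lemma~\ref{lem:harmless} and Proposition~\ref{prop:dP4}.

For $\mathfrak C_d$ with $d\leqslant2$, Lemma~\ref{lem:harmless} shows that conjugate groups are fibrewise conjugate. So Theorem~\ref{thm:hasse} applies.

For $\mathfrak C_4$, Theorems~\ref{thm:links} and~\ref{thm:hasse} show that conjugacy classes are the connected components of the adjacency graph. By Proposition~\ref{prop:triality}, each component has at most three vertices.

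It remains to treat degree at least five. Relations (R2)--(R5) were proved in Lemmas~\ref{lem:eight}, \ref{lem:R3}, \ref{lem:sextic} and Section~\ref{ss:sextic}. Relation (R1) follows from projection of a quadric from a fixed point, from Section~\ref{ss:sextic} and from Lemma~\ref{lem:rect-linear}.

By Lemma~\ref{lem:harmless} and Sections~\ref{ss:sextic} and~\ref{ss:quintic}, each member of $\mathfrak E$ is linked only to itself. To every other $G$-minimal quintic or sextic del Pezzo surface, these sections attach a linear or flat group.

Take any chain of links, and cut it each time it reaches a $G$-minimal del Pezzo surface or $\p^1_\R\times\p^1_\R$. Apart from the links of Lemma~\ref{lem:harmless} and exchanges of rulings, which change nothing, the pieces are as follows.
\begin{itemize}
\item Pieces from the plane to the plane, including those through conic bundles of degree five. They join isomorphic, hence conjugate, subgroups of $\SO(3)$.
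\item Pieces between the plane and a quadric. Either the quadric has a fixed point, or the piece passes through $\F_1$ and Lemma~\ref{lem:rect-linear} applies. They give (R1).
\item Pieces between two quadrics through conic bundles of degree eight or six. Lemmas~\ref{lem:eight} and~\ref{lem:six} apply.
\item Links that involve a sextic or a quintic surface. They were all described in Sections~\ref{ss:sextic} and~\ref{ss:quintic}.
\end{itemize}
A member of $\mathfrak P$ admits only pieces of the first kind. Every other piece joins groups that are related by similarity and (R1)--(R5). This completes the proof. \qed

\section{Proof of the Main Corollary}

All groups in (R1)--(R4) are cyclic or dihedral. So the first assertion follows from the Main Theorem and Lemma~\ref{lem:similar}.

For the second assertion, let a dihedral group $G$ of order $2n\geqslant4$ act faithfully on $B=\p^1_\R$. The image $I_0$ of $B(\R)$ in $(B/G)(\R)$ is a proper closed arc. Choose $k\geqslant1$ disjoint closed arcs in its complement, whose endpoints are not branch points of $B\to B/G$. Choose $f$ that is negative exactly in their interiors.

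Let $S$ be a $G$-minimal model of the pull-back of $x^2+y^2=f(u)$ to $B$. Every real fibre has real points, so $S$ is $\R$-rational by Theorem~\ref{thm:existence}. Above each of the $2k$ endpoints there are $2n$ singular fibres, whose components are exchanged by $\Gamma$. So $K_S^2\leqslant8-4nk\leqslant0$.

By the Main Theorem and Theorem~\ref{thm:existence}(1), two choices of arcs give conjugate subgroups only if they differ by an element of the normaliser of $G$ in $\PGL_2(\R)$. This normaliser is finite. Hence a small neighbourhood of a general choice gives a $2k$-parameter family of pairwise non-conjugate subgroups.

Over $\C$, the conic $x^2+y^2=f(u)$ has a point over $\C(u)$. So each of these surfaces is $G$-birational over $\C$ to $B\times\p^1$, with trivial action on the second factor. \qed

\end{document}
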